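\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nb}{\mathcal{N}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\restate}[2]{\medskip\noindent{\bf Theorem~\ref{#1}.} {\it #2}\medskip}
\newcommand{\proc}[2]{\begin{center}\fbox{\parbox{0.95\columnwidth}{\underline{\textbf{#1}}#2}}\end{center}}

\title{Semi-Streaming Vertex Cover Below Factor Two\\ in $\mathrm{poly}(\log\log n)$ Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
One pass over a graph stream suffices to find a maximal matching, and hence a $2$-approximate vertex cover.
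In bipartite graphs a few more passes bring the ratio close to $1$.
In general graphs linear programming duality gives nothing better than $2$, and it has been open whether a small number of additional passes helps.

We show that it does.
Our algorithms combine graph containers, which we test on a small sample of the stream, with a majority vote over sets that are almost independent.
For a graph with $n$ vertices and a minimum vertex cover of size $k$, we obtain the following randomized algorithms.
\begin{itemize}
\item In insertion-only streams, $\Ot(k)$ space\footnote{$\Ot(\cdot)$ hides a factor $\log^{O(1)} n$.} and $(\log\log k)^{O(1)}$ passes give the ratio $2-\Omega(1/(\log\log k)^2)$.
For comparison, the best ratio known in polynomial time, with the whole graph in memory, is $2-\Theta(1/\sqrt{\log n})$.
\item For every fixed $\gamma\in(0,1/2)$, $\Ot(k^{1+\gamma})$ space and a constant number of passes give the constant ratio $2-\Omega(1/\log^2(1/\gamma))$.
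\item In streams with insertions and deletions, the same ratios and space bounds are attained in polylogarithmically many passes.
\end{itemize}
The algorithms take exponential time between passes.
In near-linear space our gain over $2$ tends to zero, and we leave open whether it can be made a constant.
\end{abstract}

\section{Introduction}

When a graph is too large to store, it may still be possible to scan its list of edges several times.
The semi-streaming model of Feigenbaum, Kannan, McGregor, Suri and Zhang~\cite{FKMSZ05} describes this situation.
An algorithm has $\Ot(n)$ bits of memory, reads the edges in an arbitrary order, and should use as few passes as possible.
Its running time is not restricted, so the model measures how much information about a graph is needed to solve a problem.

Vertex Cover is a basic test case.
The greedy algorithm finds a maximal matching in one pass, and the matched vertices form a cover of at most twice the optimal size.
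Assadi, Jiang and Xiang~\cite{AJX26} recently proved that no single-pass semi-streaming algorithm improves this ratio by a constant, even in bipartite graphs.
With several passes one can solve the matching linear program and its dual almost optimally~\cite{AG11}, which settles the bipartite case.
In general graphs, however, the integrality gap of the vertex cover program approaches $2$.
This leaves a natural question.
\begin{quote}
\emph{Can an algorithm with small space and few passes beat the factor $2$ for Vertex Cover in general graphs?}
\end{quote}
We answer it affirmatively, with a trade-off in which the exponent of the space approaches $1$ geometrically while the gain over $2$ decays only polynomially.

\subsection{Approximating Vertex Cover}

A \emph{vertex cover} of $G=(V,E)$ is a set of vertices that meets every edge; equivalently, its complement is an independent set.
Throughout, $k$ is the minimum size of a vertex cover.
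It is not given to the algorithm.
A cover of size at most $\beta k$ is a \emph{$\beta$-approximation}.

In polynomial time, Bar-Yehuda and Even~\cite{BE85} and Monien and Speckenmeyer~\cite{MS85} obtained the ratio $2-\Theta(\log\log n/\log n)$, and Karakostas~\cite{Kar09} improved it to $2-\Theta(1/\sqrt{\log n})$.
Every constant ratio below $2$ is hard under the Unique Games Conjecture~\cite{KR08}, and a recent preprint proves that it is NP-hard~\cite{OAI26}.
An algorithm with such a ratio must therefore be expected to use superpolynomial time.
Ours do so by exhaustive search on the stored data, within the stated space bounds.

\subsection{Multi-Pass Streaming Algorithms: Our Results}

\paragraph{Insertion-Only Streaming.}
We begin with streams that list every edge once.

\begin{definition}[Approximate streaming algorithm (ASA)]
A $(P,S,\beta)$-ASA is a randomized algorithm that makes at most $P$ passes over an insertion-only stream, uses at most $S$ bits, and outputs a $\beta$-approximate vertex cover with probability at least $1-1/n$.
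\end{definition}

Our main result is proved in Sections~\ref{sec:reduction} and~\ref{sec:promise}.
All hidden constants in it are absolute.

\begin{theorem}\label{thm:main}
For every integer $r$ with $1\le r\le 2\log\log n$, there is an $\big(O(r^8),\ \Ot(k^{1+(2/3)^r}),\ 2-\Omega(1/r^2)\big)$-ASA.
\end{theorem}

The value of $r$ may be chosen after the first pass, which determines $k$ up to a factor $2$.
Taking $r=\Theta(\log\log k)$ so that $k^{(2/3)^r}=O(1)$ gives a semi-streaming algorithm.

\begin{corollary}\label{cor:semi}
For $k\ge4$, there is an $\big(O((\log\log k)^8),\ \Ot(k),\ 2-\Omega(1/(\log\log k)^2)\big)$-ASA.
\end{corollary}

Taking $r=\lceil\log_{3/2}(1/\gamma)\rceil$ gives a constant gain in a constant number of passes.

\begin{corollary}\label{cor:const}
For every fixed $\gamma\in(0,1/2)$, there is an $\big(O(\log^8(1/\gamma)),\ \Ot(k^{1+\gamma}),\ 2-\Omega(1/\log^2(1/\gamma))\big)$-ASA.
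\end{corollary}

We know of no earlier algorithm for general graphs that has a constant ratio below $2$ with $n^{2-\Omega(1)}$ space and polylogarithmically many passes.
We do not obtain a constant gain and $\Ot(k)$ space at the same time.

\paragraph{Dynamic Streaming.}
A dynamic stream may also delete edges, and $G$ is the graph present at its end.

\begin{definition}[Dynamic approximate streaming algorithm (DASA)]
A $(P,S,\beta)$-DASA is a randomized algorithm for dynamic streams that, with probability at least $1-1/n$, makes at most $P$ passes, uses at most $S$ bits, and outputs a $\beta$-approximate vertex cover.
\end{definition}

In Section~\ref{sec:dynamic} we show that deletions cost only a polylogarithmic factor in the number of passes.

\begin{theorem}\label{thm:dynamic}
For every integer $r$ with $1\le r\le 2\log\log n$, there is an $\big(O(r^8\log^3 n),\ \Ot(k^{1+(2/3)^r}),\ 2-\Omega(1/r^2)\big)$-DASA.
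\end{theorem}

\subsection{Related Work}

The closest earlier work is by Derakhshan, Ghasemi and Rajaraman~\cite{DGR25}.
When the edges are divided among $t$ parties who speak once each, they achieve the ratio $2-2^{1-t}+\eps$ with messages of $O_{t,\eps}(n)$ bits.
Each party holds its entire share of the graph, and the gain decays exponentially in $t$, so this does not give a semi-streaming algorithm.
Their analysis, following~\cite{DDH23}, works with the marginals of a distribution over solutions, and it uses the minimax theorem.
We use both ideas.

A minimum vertex cover can be found in one pass with $\Ot(k^2)$ space, with or without deletions~\cite{CCHM15,CCEHMMV16}.
As in Chitnis, Cormode, Hajiaghayi and Monemizadeh~\cite{CCHM15}, we make the space depend on $k$ by keeping sketches only at the vertices of a maximal matching.
An exact algorithm with $P$ passes needs $\Omega(n^2/P)$ space in general~\cite{ACKP21}, while $O(k\log n)$ bits suffice with $2^k$ passes~\cite{CC19}.
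In one pass over a dynamic stream, every constant-factor approximation needs essentially quadratic space~\cite{DK20}.

Describing an independent set by a small fingerprint and a sparse container goes back to Kleitman and Winston~\cite{KW82}; see~\cite{BS23} for its use in property testing.
Our way of evaluating a container is close to the clique tester of Goldreich, Goldwasser and Ron~\cite{GGR98}, which guesses the solution on a random sample and then prunes by estimated degrees.
Doubly exponential reduction of degrees by vertex sampling is familiar from streaming algorithms for maximal independent sets~\cite{ACGMW15}.
Our final vote is the Hamming-ball construction of an intersecting family~\cite{Kat64}.
The main new step is a test certifying that one set lies almost entirely inside containers for many graphs of very different degrees.

\paragraph{Outline.}
Section~\ref{sec:prelims} fixes the model and the sampling tools.
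Section~\ref{sec:reduction} reduces Vertex Cover to a promise problem on independent sets, and Section~\ref{sec:promise}, the technical core of the paper, solves that problem.
Section~\ref{sec:dynamic} handles deletions.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Streaming Model.}
The graph $G$ is simple, has vertex set $\{1,\dots,n\}$, and has at least one edge.
We assume that $n$ exceeds a suitable absolute constant.
The stream has length $n^{O(1)}$, and every pass presents the same sequence.
Space includes the work space used between passes.

We write $\Nb_H(v)$ for the neighborhood of $v$ in a graph $H$, and $\one_S$ for the indicator vector of a set $S$.
For a function $f$ on vertices, $f(S)=\sum_{v\in S}f(v)$.
We let $x_+=\max(x,0)$ and $\log=\log_2$.
An edge lies \emph{inside} a set if the set contains both endpoints.

\paragraph{Tail Bounds.}
Let $X$ be a sum of at most $L$ independent $0/1$ variables with $\E X\le\nu$.
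For $0<\eps\le1$ and $x>0$, the bounds of Chernoff and Hoeffding state, respectively, that
\[
\Pr[\,|X-\E X|>\eps\nu\,]\le 2e^{-\eps^2\nu/3},
\qquad
\Pr[\,|X-\E X|>x\,]\le 2e^{-2x^2/L}.
\]

\paragraph{Sampling from a Stream.}
Suppose that membership in a set $\Pi$ of vertex pairs can be decided from the memory contents.
In one insertion-only pass we can count the edges in $\Pi$, store them, or draw a uniformly random one by reservoir sampling.
In a dynamic stream counting is unchanged, and sampling is done by an $\ell_0$-sampler.

\begin{lemma}[\cite{JST11}]\label{lem:l0}
In one pass over a dynamic stream and with $\log^{O(1)}n$ bits, one can draw an edge from a nonempty set $E\cap\Pi$ whose distribution is within total variation distance $n^{-20}$ of uniform.
\end{lemma}

By the coupon collector bound, $O(z\log n)$ independent samplers recover all of $E\cap\Pi$ when $|E\cap\Pi|\le z$, except with probability $n^{-15}$.
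We analyze all sampling as if it were exact.
The resulting errors add up to $o(n^{-2})$.

\section{Reduction to a Promise Problem}\label{sec:reduction}

Fix $r$ as in Theorem~\ref{thm:main} and put $\eps=2^{-17}r^{-2}$.

\begin{definition}[Near-Half Independent Set ($NHIS$)]
We are given, in memory, a matching $M$ of $G$ with vertex set $U$ of size $N$, and a subset $U_0\subseteq U$.
The promise is that $U_0$ contains an independent set $I$ of $G$ with $|I|\ge(1/2-\eps)N$.
A solution is an independent set $J\subseteq U_0$ of $G$ with $|J|\ge N/128$.
\end{definition}

The following two passes produce an instance.
The second uses a greedy matching with capacities, a standard device in multi-pass algorithms~\cite{KMM12}.

\proc{Reduce}{
\begin{enumerate}
\item Find a maximal matching $M$ greedily. Let $U$ be its vertex set.
\item For each edge $uv$ with $u\in U$ and $v\notin U$: if $u$ is unattached and fewer than $256$ vertices are attached to $v$, then attach $u$ to $v$.
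\item Let $U_0$ be the set of unattached vertices of $U$. Let $S$ be the set of vertices to which $256$ vertices are attached.
\end{enumerate}}

Since $N\le2k$, this takes $\Ot(k)$ space.

\begin{lemma}\label{lem:reduce}
If $J$ is a solution, then $(U\setminus J)\cup S$ is a vertex cover of size at most $(2-1/128)k$.
If the promise does not hold, then $U$ is a vertex cover of size at most $(2-2\eps/257)k$.
\end{lemma}

\begin{proof}
By maximality, every edge meets $U$.
Every neighbor outside $U$ of an unattached vertex belongs to $S$.
Hence all neighbors of $J$ lie in $(U\setminus J)\cup S$, and this set is a cover.
As $|S|\le N/256$, its size is at most $(1-1/256)N\le(2-1/128)k$.

Let $\eps_0=\eps/257$ and let $C$ be a minimum cover.
Suppose that $k<(1/2+\eps_0)N$.
The cover $C$ has at least $N/2$ vertices in $U$, so $|C\setminus U|<\eps_0N$.
An attached vertex of $U\setminus C$ is attached to a vertex of $C\setminus U$.
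Therefore the independent set $U_0\setminus C$ has size at least $N-k-256\eps_0N\ge(1/2-\eps)N$, and the promise holds.
So if the promise fails, then $N\le k/(1/2+\eps_0)\le(2-2\eps_0)k$.
\end{proof}

\section{Approximate Streaming Algorithm (ASA) via $NHIS$}\label{sec:promise}

We now solve the promise problem, which will give our main theorem.

\restate{thm:main}{For every integer $r$ with $1\le r\le 2\log\log n$, there is an $\big(O(r^8),\ \Ot(k^{1+(2/3)^r}),\ 2-\Omega(1/r^2)\big)$-ASA.}

Until Section~\ref{sec:complete} we assume the promise and fix one set $I$ that satisfies it.

\subsection{Outline}

We construct sets $Y_1,\dots,Y_s$, one per \emph{round}, so that no edge lies inside more than $r$ of them.
The vertices that belong to more than $(s+r)/2$ of the sets are then independent.
If each round picks a typical vertex with probability almost $1/2$ and $s=\Theta(r^2)$, a constant fraction of the vertices clear this margin.

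To control the edges, we divide them into \emph{levels} according to how many earlier sets contain them.
If a level has maximum degree $d$, the next set may contain only about $d^{2/3}$ of its edges at any vertex.
The degrees therefore fall quickly from level to level.
Level $r$ is small enough to store, and we avoid its edges altogether.

For a single level, let $R$ be a random vertex sample of density $d^{-2/3}$.
The \emph{fingerprint} $I\cap R$ determines a sparse \emph{container} that holds almost all of $I$.
There are only $2^{|R|}$ possible fingerprints, so roughly $|R|$ random probes evaluate all their containers at once.

The difficulty is that containers chosen for different levels might have a tiny intersection.
We therefore take all fingerprints from one set $X$, and we must certify that $X$ lies mostly in each container.
The probes are far too few to check this directly for all $2^N$ choices of $X$.
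Instead, every vertex $v$ of high degree remembers one neighbor $\rho(v)\in R$.
We bound the part of $X$ outside the container by the number of vertices $v$ such that $X$ contains neither $v$ nor $\rho(v)$.
This number is small on average if $X$ is drawn from a distribution whose marginals are all almost $1/2$ or larger.

If no such distribution exists, the minimax theorem yields a linear inequality satisfied by $\one_I$.
We use it to improve an estimate $q$ of $\one_I$, and we start again on the vertices that $q$ still considers plausible.
This can happen only $r^{O(1)}$ times.

\subsection{Notation, Data Structures and Invariants}

\paragraph{Parameters.}
Besides $\eps=2^{-17}r^{-2}$, we use
\[
s=36r^2,\qquad \alpha=\tfrac12-4\eps,\qquad \Lambda=\lceil30\eps^{-2}\ln n\rceil,\qquad \Gamma=2s\Lambda\eps^{-2},\qquad d_j=\Gamma^3N^{(2/3)^j}.
\]
Note that $\Gamma=\Ot(1)$, $d_0\ge N$ and $d_{j+1}=\Gamma d_j^{2/3}$.
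If $N<\Lambda$, we store $G[U]$ and solve the problem exactly.
So assume $N\ge\Lambda$.

\paragraph{Active Vertices and Levels.}
The algorithm keeps a vector $q\in\mathbb{R}^U$, initially $1/2$ everywhere.
The set of \emph{active} vertices is $A=\{v\in U:q(v)\ge\alpha\}$.
An \emph{epoch} consists of at most $s$ rounds during which $q$ does not change.
At the start of round $t$ we hold the sets $Y_1,\dots,Y_{t-1}\subseteq A\cap U_0$ chosen in this epoch.
\emph{Level $j$} is the graph $H_j$ on $A$ formed by the edges of $G[A]$ that lie inside exactly $j$ of these sets.
The level of an arriving edge can be computed from memory.

\paragraph{Invariants.}
After $t$ sets of an epoch have been chosen, the following hold.
\begin{center}\fbox{\parbox{0.95\columnwidth}{
\begin{itemize}
\item \textbf{Invariant 1:} No edge of $G$ lies inside more than $r$ of the sets.
\item \textbf{Invariant 2:} For $1\le j\le r$, the maximum degree of $H_j$ is at most $td_j/s$.
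\end{itemize}}}\end{center}
Both are trivial for $t=0$.
They imply that $H_j$ has maximum degree at most $d_j$ for all $0\le j\le r$.

\subsection{Assigning Neighbors to High-Degree Vertices}

In this subsection and the next, fix a level $H=H_j$ with $j<r$.
Let $d=d_j$ and $p=d^{-2/3}$, and let $\Delta$ be the power of two in $[\Lambda/p,\,2\Lambda/p)$.
Let $T=\lceil\eps d/\Delta\rceil$.
Since $d^{1/3}\ge\Gamma$, we have $\eps d/\Delta\ge1$.
It follows that
\begin{equation}\label{eq:params}
\eps d/\Delta\le T\le2\eps d/\Delta\le d^{1/3},
\qquad
\Delta/\eps^2\le d_{j+1}/s .
\end{equation}

The neighbors $\rho(v)$ must not be concentrated on a few vertices.
We ensure this by restricting the lists from which they are drawn.

\begin{definition}[Assignment]\label{def:assign}
A \emph{$b$-assignment} for $H$ consists of disjoint sets $W,D\subseteq A$ and, for each $v\in W$, a list $O_v\subseteq\Nb_H(v)$ of size at least $\Delta$, such that
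\begin{enumerate}
\item[(a)] $|D|\le\eps N$;
\item[(b)] every vertex of $A\setminus(W\cup D)$ has fewer than $\Delta$ neighbors in $H$ outside $D$;
\item[(c)] $\sum_{v\in W:\,u\in O_v}1/|O_v|\le b$ for every $u\in A$.
\end{enumerate}
\end{definition}

The \emph{load} $\ell(u)$ is the sum in (c) with each term rounded down to a multiple of $n^{-2}$.
Thus $\ell(u)\le b$ and $|W|-1\le\ell(A)\le|W|$.
The lists are too long to store, so they will be represented implicitly.

\begin{lemma}\label{lem:assign}
One insertion-only pass with $\Ot(N)$ space finds the sets $W$ and $D$ of a $(1/\eps)$-assignment.
In a later pass, with $\Ot(N)$ space, we can decide whether $u\in O_v$ when the edge $uv$ arrives.
\end{lemma}

\begin{proof}
Treat each edge of $H$ as two arcs.
Accept the arc $v\to u$ if fewer than $\Delta$ accepted arcs leave $v$ and fewer than $\Delta/\eps$ accepted arcs enter $u$.
This needs two counters per vertex.
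Let $D$ consist of the vertices with $\Delta/\eps$ accepted incoming arcs.
Let $W$ consist of the vertices outside $D$ with $\Delta$ accepted outgoing arcs, and let $O_v$ be the set of heads of these arcs.

At most $N\Delta$ arcs are accepted, which gives (a).
A vertex outside $W\cup D$ has fewer than $\Delta$ accepted outgoing arcs, and all its arcs to vertices outside $D$ were accepted.
This gives (b), and the limit on incoming arcs gives (c).
A later pass recognizes the accepted arcs by repeating the same computation with fresh counters.
\end{proof}

For the rest of this section $b=1/\eps$.
The analysis is valid for any integer $b\ge1$ for which assignments are available.

\subsection{Testing Containers on One Level}

The following procedure collects the data that we keep about $H$.
All its random choices are fresh.

\proc{Sketch$(H)$}{
\begin{enumerate}
\item Compute a $b$-assignment and its loads.
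\item Put each vertex of $A$ into $R$ independently with probability $p$.
\item For each $v\in W$, independently draw a uniformly random $\rho(v)\in O_v\cap R$.
\item Make $L=\lceil\eps^{-2}(|R|+10\ln n)\rceil$ independent \emph{probes}.
A probe picks a uniformly random \emph{root} $v\in U$.
If $v\in W$, it makes $T$ independent \emph{trials}.
A trial draws a uniformly random vertex of $\Nb_H(v)$ and \emph{returns} it with probability $|\Nb_H(v)|/d$.
\item Store $\Nb_H(u)\cap R$ for every root $u\in W$ and every returned vertex $u$.
\end{enumerate}}

A trial returns any given neighbor of the root with probability exactly $1/d$.
The procedure aborts if some $O_v\cap R$ is empty, if $|R|>2\max(pN,\Lambda)$, or if a set in Step~5 has more than $2d^{1/3}$ elements.
Once the assignment is known, it takes $O(1)$ passes.
By~\eqref{eq:params}, the probes occupy
\[
\Ot\big(L\cdot T\cdot d^{1/3}\big)=\Ot\big((Nd^{-2/3}+1)\,d^{2/3}\big)=\Ot(N)
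\]
bits, where we used $d\le\Gamma^3N$.

\paragraph{Containers.}
For a fingerprint $F\subseteq R$, define
\begin{align*}
Z(F)&=\{v\in A\setminus D:\ v\notin W\text{ or }\Nb_H(v)\cap F=\emptyset\},\\
B(F)&=\{v\in W:\ v\notin Z(F)\text{ or }|\Nb_H(v)\cap Z(F)|>\Delta/\eps^2\},\\
P(F)&=\{v\in W:\ \rho(v)\notin F\}.
\end{align*}
The \emph{container} of $F$ is $A\setminus(D\cup B(F))$.
For one given $F$, two passes with a counter per vertex compute first $Z(F)$ and then $B(F)$.

\begin{lemma}\label{lem:sparse}
Every container induces a subgraph of $H$ of maximum degree at most $d_{j+1}/s$.
\end{lemma}

\begin{proof}
The container is a subset of $Z(F)$.
Its vertices in $W$ have at most $\Delta/\eps^2$ neighbors in $Z(F)$.
Its other vertices have fewer than $\Delta$ such neighbors, by property (b).
Now apply~\eqref{eq:params}.
\end{proof}

\paragraph{The Test.}
A probe with root $v$ \emph{rejects} $F$ if $v\in P(F)$ and, in addition, $v\notin Z(F)$ or some trial returns a vertex of $Z(F)$.
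The stored data determine this for every $F$.
Given $R$ and $\rho$, let $\phi(F)$ be $N$ times the probability that a probe rejects $F$.
Let $\hat\phi(F)$ be $N$ times the fraction of the $L$ probes that do.

\begin{definition}\label{def:test}
A set $X\subseteq A$ \emph{passes the test} of level $H$ if, with $F=X\cap R$,
\begin{enumerate}
\item[(T1)] $X\cap W\subseteq P(F)$;
\item[(T2)] $|W\setminus P(F)|\ge\ell(X)-3\eps N$;
\item[(T3)] $\hat\phi(F)\le|P(F)\setminus X|+3\eps N$.
\end{enumerate}
\end{definition}

The test needs no further access to the stream.

\begin{lemma}\label{lem:test}
With probability at least $1-n^{-8}$, Procedure {\sf Sketch} does not abort, the set $I\cap A$ passes the test, and every set $X$ that passes the test satisfies
\begin{equation}\label{eq:sound}
|X\cap B(X\cap R)|\ \le\ |W|-\ell(X)-|X\cap W|+8\eps N .
\end{equation}
\end{lemma}

\begin{proof}
We first list the random events that we need, and then prove the two claims about the test.

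\paragraph{Random Events.}
For $v\in W$ let $f_v=|O_v\cap I|/|O_v|$.
We have $p|O_v|\ge\Lambda$ and $pd=d^{1/3}\ge\Lambda$, while $e^{-\eps^2\Lambda/3}\le n^{-10}$.
So by the Chernoff bound, except with probability $O(n^{-9})$, the procedure does not abort and every $v\in W$ satisfies
\[
|O_v\cap R|\le(1+\eps)p|O_v|,
\qquad
|O_v\cap R\cap I|\ge(f_v-\eps)p|O_v|.
\]
Given such an $R$, the events $\rho(v)\in I$ are independent and have probability at least $(f_v-\eps)/(1+\eps)\ge f_v-2\eps$.
Moreover, $\sum_{v\in W}f_v\ge\ell(I\cap A)$.
By Hoeffding's bound, except with probability $2e^{-2\eps^2N}\le2n^{-60}$,
\begin{equation}\label{eq:reps}
|\{v\in W:\rho(v)\in I\}|\ge\ell(I\cap A)-3\eps N .
\end{equation}
Next, $(1-p)^\Delta\le e^{-\Lambda}$.
So except with probability $ne^{-\Lambda}$,
\begin{equation}\label{eq:hit}
\text{every $u\in A$ with $|\Nb_H(u)\cap I|\ge\Delta$ satisfies $\Nb_H(u)\cap I\cap R\ne\emptyset$.}
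\end{equation}
Finally, fix $R$ and $\rho$.
For each $F$, Hoeffding's bound gives $\Pr[|\hat\phi(F)-\phi(F)|>\eps N]\le2e^{-2|R|}n^{-20}$.
By a union bound over the $2^{|R|}$ fingerprints, except with probability $2n^{-20}$,
\begin{equation}\label{eq:uniform}
|\hat\phi(F)-\phi(F)|\le\eps N\qquad\text{for all }F\subseteq R.
\end{equation}
From now on, assume that all these events hold.

\paragraph{Completeness.}
Let $X=I\cap A$ and $F=I\cap R$.
Condition (T1) holds because $v\rho(v)$ is an edge, and (T2) is~\eqref{eq:reps}.

For (T3), we claim that each $u\in Z(F)$ has fewer than $\Delta$ neighbors in $I\cap W$.
If $u\in W$, this follows from~\eqref{eq:hit}.
Otherwise it follows from property (b), because $W$ is disjoint from $D$.
Counting edges gives $\sum_{v\in I\cap W}|\Nb_H(v)\cap Z(F)|\le N\Delta$.
A root $v\in I\cap W$ belongs to $Z(F)$, so its probe can reject only through a trial.
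Hence
\[
\phi(F)\le|P(F)\setminus X|+\frac Td\sum_{v\in I\cap W}|\Nb_H(v)\cap Z(F)|\le|P(F)\setminus X|+2\eps N .
\]
Together with~\eqref{eq:uniform}, this is (T3).

\paragraph{Soundness.}
Let $X$ pass the test and let $F=X\cap R$.
Consider a root $v\in P(F)\cap B(F)$.
If $v\notin Z(F)$, the probe rejects.
Otherwise each trial returns a vertex of $Z(F)$ with probability at least $\Delta/(\eps^2d)$, so the probe rejects with probability at least $1-e^{-1/\eps}\ge1-\eps$.
Thus $|P(F)\cap B(F)|\le\phi(F)+\eps N$.
By (T1), \eqref{eq:uniform} and (T3),
\[
|X\cap B(F)|\le|P(F)\cap B(F)|\le\hat\phi(F)+2\eps N\le|P(F)\setminus X|+5\eps N .
\]
Condition (T1) also gives $|P(F)\setminus X|=|W|-|W\setminus P(F)|-|X\cap W|$.
Substituting (T2) proves~\eqref{eq:sound}.
\end{proof}

We say that a call to {\sf Sketch} \emph{fails} if the conclusion of Lemma~\ref{lem:test} does not hold.

\subsection{Choosing One Set for All Levels}

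In each round we sketch the levels $0,\dots,r-1$ in parallel and store $H_r$.
A subscript $j$ marks the objects belonging to level $j$.
A \emph{candidate} is a set $X\subseteq A\cap U_0$ that is independent in $H_r$ and passes all $r$ tests.
If no sketch fails, then $I\cap A$ is a candidate.

For $v\in A$ let $m(v)=1+\frac1r\sum_{j<r}\ell_j(v)$.
Then $m(A)\le2N$ and $1\le m(v)\le2b$.

\begin{definition}
A \emph{balanced list} is a list of $\eps^{-2}$ candidates, possibly with repetitions, such that
\[
\sum_{v\in A}m(v)\,(\alpha-\mu_v)_+\le3\eps N,
\]
where $\mu_v$ is the fraction of the listed sets that contain $v$.
A \emph{witness} is a function $w:A\to\eps\mathbb{Z}$ with $0\le w\le m$ such that $w(X)\le\alpha w(A)-\eps N$ for every candidate $X$.
\end{definition}

\begin{lemma}\label{lem:minimax}
There is a balanced list or a witness, and one of them can be found from the stored data with $\Ot(N)$ additional space.
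\end{lemma}

\begin{proof}
If there are no candidates, then $w=0$ is a witness.
Otherwise consider the game with payoff $\sum_{v\in A}w(v)(\alpha-\mu_v)$.
The maximizer chooses a real vector $w$ with $0\le w\le m$, and the minimizer chooses $\mu$ in the convex hull of the indicator vectors of the candidates.
By the minimax theorem, this game has a value.

If the value exceeds $2\eps N$, some $w$ has $\alpha w(A)-w(X)>2\eps N$ for all candidates $X$.
Rounding $w$ down to multiples of $\eps$ changes the left side by at most $\eps N$ and gives a witness.

Otherwise some distribution over candidates has marginals $\mu^*$ with $\sum_vm(v)(\alpha-\mu^*_v)_+\le2\eps N$.
Draw $\eps^{-2}$ candidates from it independently.
Their frequencies satisfy $\E|\mu_v-\mu^*_v|\le\eps/2$, so $\E\sum_vm(v)|\mu_v-\mu_v^*|\le\eps N$.
Hence some outcome is a balanced list.

Lists and witnesses have descriptions of $\Ot(N)$ bits, so exhaustive search finds one in the stated space.
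\end{proof}

\proc{Round}{
\begin{enumerate}
\item Run {\sf Sketch}$(H_j)$ for all $j<r$ in parallel, and store $H_r$.
\item Search for a balanced list or a witness. If a witness is found, return it.
\item Draw $X$ uniformly from the balanced list.
\item Compute and return $Y=X\setminus\bigcup_{j<r}\big(D_j\cup B_j(X\cap R_j)\big)$.
\end{enumerate}}

A round takes $O(1)$ passes and $\Ot(Nd_r)=\Ot(N^{1+(2/3)^r})$ space.

\begin{lemma}\label{lem:invariants}
Adding a set $Y$ returned by {\sf Round} to the current epoch preserves Invariants 1 and 2.
\end{lemma}

\begin{proof}
No edge of $H_r$ lies inside $Y$, so Invariant 1 is preserved.
An edge moves to level $j+1$ only if it is in $H_j$ and lies inside $Y$.
The set $Y$ is a subset of a container for $H_j$.
By Lemma~\ref{lem:sparse}, each vertex gains at most $d_{j+1}/s$ edges on level $j+1$.
\end{proof}

This proof uses neither the promise nor Lemma~\ref{lem:test}.
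Those are needed only to show that $Y$ is large.

\begin{lemma}\label{lem:marginals}
Suppose that no sketch of a round fails and that the round finds a balanced list.
Then, over the draw of $X$,
\[
\sum_{v\in A}\big(\tfrac12-\Pr[v\in Y]\big)_+\le28r\eps N .
\]
\end{lemma}

\begin{proof}
Let $\delta_v=(\alpha-\mu_v)_+$, so that $\mu_v\ge\alpha-\delta_v$ and $\sum_vm(v)\delta_v\le3\eps N$.
Take expectations in~\eqref{eq:sound}.
Using $\ell_j(A)\ge|W_j|-1$, $1-2\alpha=8\eps$ and $\eps N\ge1$, we get
\begin{align*}
\E|X\cap B_j(X\cap R_j)|
&\le|W_j|-\alpha\ell_j(A)-\alpha|W_j|+8\eps N+\sum_{v\in A}(\ell_j(v)+1)\delta_v\\
&\le17\eps N+\sum_{v\in A}(\ell_j(v)+1)\delta_v .
\end{align*}
We have $\sum_{j<r}(\ell_j(v)+1)=rm(v)$ and $|D_j|\le\eps N$.
Summing over the levels therefore gives $\E|X\setminus Y|\le21r\eps N$.
Finally,
\[
\big(\tfrac12-\Pr[v\in Y]\big)_+\le4\eps+\delta_v+\Pr[v\in X\setminus Y],
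\]
and the right sides add up to at most $7\eps N+21r\eps N$.
\end{proof}

\subsection{Updating the Estimate and Voting}

An epoch either completes its $s$ rounds and takes a vote, or ends early with an \emph{update} of $q$.

\proc{Epoch}{
\begin{enumerate}
\item Let $A=\{v\in U:q(v)\ge\alpha\}$ and discard the sets of earlier epochs.
\item If $|A|<N/4$, let $g$ be the indicator vector of the union of the edges of $M$ that are disjoint from $A$. Set $q\gets q+\frac{\eps}{4b}g$ and end the epoch.
\item For $t=1,\dots,s$, invoke {\sf Round}.
\begin{enumerate}
\item If it returns a witness $w$, let $g=-w$ on $A$ and $g=0$ elsewhere. Set $q\gets q+\frac{\eps}{4b}g$ and end the epoch.
\item Otherwise let $Y_t$ be the returned set.
\end{enumerate}
\item Let $J$ be the set of vertices that belong to more than $(s+r)/2$ of $Y_1,\dots,Y_s$. If $|J|\ge N/128$, output $J$ and stop.
\end{enumerate}}

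\begin{lemma}\label{lem:independent}
Every set output by {\sf Epoch} is a solution.
\end{lemma}

\begin{proof}
We have $J\subseteq U_0$.
Any two vertices of $J$ lie together in more than $r$ of the sets, so by Invariant 1 they are not adjacent.
\end{proof}

The number of updates is bounded by the usual perceptron argument~\cite{Nov62}.

\begin{lemma}\label{lem:updates}
If no sketch fails, there are at most $Q=b/\eps^2$ updates.
\end{lemma}

\begin{proof}
We show that every update satisfies $\|g\|_2^2\le4bN$ and $\langle g,\one_I-q\rangle\ge\eps N$.

In Step 2, $\|g\|_2^2\le N$.
More than $N/4$ edges of $M$ avoid $A$, so $g(U)>N/2$.
The set $I$ has at most one vertex in each edge of $M$, so it misses at most $\eps N$ of these edges.
Thus $\langle g,\one_I\rangle\ge g(U)/2-\eps N$, whereas $\langle g,q\rangle\le\alpha g(U)$.
The difference is at least $4\eps g(U)-\eps N\ge\eps N$.

In Step 3(a), $\|g\|_2^2\le2b\,m(A)\le4bN$.
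Since $I\cap A$ is a candidate and $q\ge\alpha$ on $A$,
\[
w(I\cap A)\le\alpha w(A)-\eps N\le\sum_{v\in A}w(v)q(v)-\eps N,
\]
which is the required inequality.

Each update therefore decreases $\|q-\one_I\|_2^2$ by at least
\[
2\cdot\frac{\eps}{4b}\cdot\eps N-\Big(\frac{\eps}{4b}\Big)^2\cdot4bN=\frac{\eps^2N}{4b}.
\]
This quantity starts at $N/4$ and is never negative.
\end{proof}

Call an epoch \emph{decisive} if it makes an update, outputs a solution, or contains a failed sketch.

\begin{lemma}\label{lem:epoch}
Whatever happened before it, an epoch is decisive with probability at least $1/128$.
\end{lemma}

\begin{proof}
We may assume $|A|\ge N/4$.
For $v\in A$ and $t\le s$, let $y_{t,v}=1$ if a witness or a failed sketch occurs in one of the first $t$ rounds.
Otherwise let $y_{t,v}$ indicate whether $v\in Y_t$.
Let $\pi_{t,v}$ be the probability that $y_{t,v}=1$, conditioned on everything before the draw of $X$ in round $t$.
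By Lemma~\ref{lem:marginals}, we always have $\sum_{v\in A}(1/2-\pi_{t,v})_+\le28r\eps N$.

For the analysis, use additional randomness to turn $y_{t,v}$ into a fair bit $\xi_{t,v}$.
If $\pi_{t,v}\ge1/2$, keep a $1$ with probability $1/(2\pi_{t,v})$ and never change a $0$.
If $\pi_{t,v}<1/2$, change a $0$ to $1$ with probability $(1/2-\pi_{t,v})/(1-\pi_{t,v})$ and never change a $1$.
Conditioned on the past, $\xi_{t,v}$ is fair, and $\xi_{t,v}>y_{t,v}$ holds with probability $(1/2-\pi_{t,v})_+$.
In particular, for each fixed $v$ the bits $\xi_{1,v},\dots,\xi_{s,v}$ are independent.

Let $\sigma_v=\sum_t(2\xi_{t,v}-1)$.
Then $\E\sigma_v^2=s$ and $\E\sigma_v^4\le3s^2$.
The Paley--Zygmund inequality gives $\Pr[\sigma_v^2\ge s/4]\ge3/16$.
By symmetry and $s=36r^2$, we obtain $\Pr[\sigma_v\ge3r]\ge3/32$.

Let $e_v$ count the rounds with $\xi_{t,v}>y_{t,v}$.
Then $\E\sum_ve_v\le28rs\eps N$, so the expected number of vertices with $e_v\ge r$ is at most $28s\eps N\le N/128$.

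Call $v\in A$ \emph{good} if $\sigma_v\ge3r$ and $e_v<r$.
A good vertex has $\sum_ty_{t,v}>(s+3r)/2-r=(s+r)/2$.
The expected number of good vertices is at least $\frac3{32}\cdot\frac N4-\frac N{128}=\frac N{64}$.
As there are at most $N$ of them, at least $N/128$ vertices are good with probability at least $1/128$.
In that event, either a witness or a failed sketch occurred, or all good vertices belong to $J$.
In both cases the epoch is decisive.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:complete}

A \emph{run} starts from $q=1/2$ and executes up to $256(Q+1)$ epochs.
It stops early if it finds a solution or if a sketch aborts.
The algorithm invokes {\sf Reduce} and then performs $\Theta(\log n)$ independent runs in parallel.
If some run finds a solution $J$, it outputs $(U\setminus J)\cup S$.
Otherwise it outputs $U$.

\paragraph{Complexity.}
Since $Q=\eps^{-3}=O(r^6)$ and $s=O(r^2)$, a run has $O(r^8)$ rounds, each taking $O(1)$ passes.
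A round uses $\Ot(N^{1+(2/3)^r})$ space, and $N\le2k$.
Between rounds we keep only the output of {\sf Reduce}, at most $s$ subsets of $U$, and $q$.
The entries of $q$ differ from $1/2$ by multiples of $\eps^2/(4b)$ and take $O(\log n)$ bits each.
These bounds hold whether or not the promise does.

\paragraph{Correctness.}
Lemma~\ref{lem:independent} does not depend on the promise, so by Lemma~\ref{lem:reduce} the output is always a vertex cover.
If the promise fails, either possible output has size at most $(2-2\eps/257)k$.

Suppose that the promise holds, and consider one run.
Count every epoch after the run has stopped as decisive.
By Lemma~\ref{lem:epoch}, the expected number of epochs needed to see $Q+1$ decisive ones is at most $128(Q+1)$.
By Markov's inequality, they occur within the run with probability at least $1/2$.
The run makes $\Ot(1)$ calls to {\sf Sketch}, so by Lemma~\ref{lem:test} none fails with probability $1-o(1)$.
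If both events hold, Lemma~\ref{lem:updates} shows that some epoch outputs a solution.
Thus a run succeeds with probability at least $1/3$, and some run succeeds with probability at least $1-n^{-2}$.
The output then has size at most $(2-1/128)k$.

In both cases the ratio is $2-\Omega(\eps)=2-\Omega(1/r^2)$. \qed

\section{Dynamic Approximate Streaming Algorithm (DASA)}\label{sec:dynamic}

We now allow deletions and establish the remaining theorem.

\restate{thm:dynamic}{For every integer $r$ with $1\le r\le 2\log\log n$, there is an $\big(O(r^8\log^3 n),\ \Ot(k^{1+(2/3)^r}),\ 2-\Omega(1/r^2)\big)$-DASA.}

\begin{proof}
Only {\sf Reduce} and Lemma~\ref{lem:assign} make greedy decisions as edges arrive.
Every other pass computes weighted counts, draws uniform samples, or stores a set of edges of known maximum size, always among pairs that can be recognized from memory.
By Lemma~\ref{lem:l0}, those passes work in dynamic streams with a polylogarithmic increase in space.
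It remains to replace the greedy steps.

\paragraph{The Reduction.}
Each of the first two steps of {\sf Reduce} accepts edges as long as any edge is acceptable.
An edge that becomes unacceptable stays so, and at most $2k$ edges are accepted.
Lemma~\ref{lem:reduce} holds for any order of acceptance, so we can use filtering by random samples~\cite{LMSV11}.

Suppose that $z$ edges have been accepted.
In one pass, count the acceptable edges, and stop if there are none.
In the same pass, draw $x=\lceil4(z+100\ln n)\rceil$ of them independently and uniformly.
Then process the samples in order.
While at least half of the counted edges remain acceptable, each sample is accepted with probability at least $1/2$.
So except with probability $2e^{-x/8}\le2n^{-50}$, the pass either halves the number of acceptable edges or accepts at least $x/4\ge z+1$ new ones.
Hence $O(\log n)$ passes and $\Ot(k)$ space suffice.

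\paragraph{The Assignment.}
We peel by degree, as in Parnas and Ron~\cite{PR07}.
Let $\lambda=\lceil\log n\rceil$.
Initially $D=\emptyset$ and every vertex of $A$ is \emph{open}.
For $h=2^{\lambda-1},2^{\lambda-2},\dots,\Delta$, perform a phase of two passes.
(There are no phases if $\Delta\ge2^\lambda$.)
\begin{enumerate}
\item Add to $D$ every vertex that has more than $2\lambda h/\eps$ open neighbors in $H$.
\item Close every open vertex $v$ that has at least $h$ neighbors outside the current set $D$, and let $O_v$ be the set of these neighbors.
\end{enumerate}
At the end, let $W$ be the set of closed vertices outside $D$.

At the start of phase $h$, each open vertex has fewer than $2h$ neighbors outside $D$.
The phase therefore adds at most $\eps N/\lambda$ vertices to $D$.
There are at most $\lambda$ phases, which proves property (a) of Definition~\ref{def:assign}.
At the end, each open vertex has fewer than $\Delta$ neighbors outside $D$, which proves (b).
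In phase $h$ a vertex enters at most $2\lambda h/\eps$ lists, each of size at least $h$.
So (c) holds with $b=2\lambda^2/\eps$.
For each vertex we record the phase in which it was closed, the phase in which it entered $D$, and the size of its list.
This identifies the pairs that contribute to each list and lets us compute the loads.

\paragraph{Complexity and Correctness.}
The analysis of Section~\ref{sec:promise} applies with the new value of $b$, and the ratio is unchanged.
Now $Q=b/\eps^2=O(r^6\log^2n)$ and a round takes $O(\log n)$ passes.
The total is $O(r^8\log^3n)$ passes.
\end{proof}

\section{Concluding Remarks}

We have shown that a few passes over the stream suffice to beat the factor $2$ for Vertex Cover in general graphs.
Several questions remain.

\paragraph{A Constant Gain in Near-Linear Space.}
Is there an algorithm with $\Ot(n)$ space, polylogarithmically many passes and ratio $2-\Omega(1)$?
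Our loss has two sources.
The vote needs a margin proportional to the number $r$ of levels, and every set loses an $O(\eps)$ fraction of the vertices on each level.
Removing the second loss would give the ratio $2-\Omega(1/\log\log k)$.
A constant gain by this method would also require that almost every edge lie inside only a constant number of the chosen sets.

\paragraph{Fewer Passes.}
We have not optimized the exponent $8$.
More interestingly, we do not know whether a constant ratio below $2$ is possible in a single pass with $n^{2-\Omega(1)}$ space.
The semi-streaming lower bound of~\cite{AJX26} leaves this open.

\paragraph{Other Problems.}
Our test uses the fact that the two ends of an edge are nearly complementary when each is chosen with probability close to $1/2$.
It would be interesting to find a substitute for this fact in Hitting Set, or in the coloring of $3$-colorable graphs.

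\end{document}
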